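\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[On geography of 4-manifolds]{Geography of 4-manifolds with\\ free-abelian fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\La}{\Lambda}
\newcommand{\G}{\Gamma}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\x}{\times}
\newcommand{\ext}{{\textstyle\bigwedge^2}}

\begin{document}

\begin{abstract}
Suppose $X$ is a closed oriented topological 4-manifold with fundamental group $\Z^n$.
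Which values can $(b^+(X),b^-(X))$ take?
This is the geography problem of Kirk--Livingston for free-abelian groups.

We solve it when $b^\pm\geqslant Cn$, for an absolute constant $C$.
Such a pair occurs if and only if $b^++b^->\binom n2$, or $b^++b^-=\binom n2$ and $b^+\equiv b^-$ mod $8$.
Consequently the smooth and topological geographies differ for infinitely many $n$.
The proof turns the method of Khan's cancellation theorem \cite{Khan} into a way of finding $S^2\x S^2$ summands.

The last section studies the least value of $b^+$, which is $2n-O(\log n)$.
Thus Kotschick's invariant of $\Z^n$ grows only linearly.
It equals $2n-4$ whenever $n-1\geqslant 8$ is a power of two.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $X$ is a closed connected oriented topological 4-manifold; unless qualified, \emph{4-manifold} has this meaning below.
Prescribing $\pi=\pi_1(X)$ restricts the Euler characteristic $\chi$ and the signature $\sigma$.
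Hausmann--Weinberger \cite{HW} introduced the least value $q(\pi)$ of $\chi$, and Kotschick \cite{Kot} the least value $p(\pi)$ of $\chi-|\sigma|$.
The \textbf{geography problem} of Kirk--Livingston \cite{KL2} asks for the least value $q_\pi(\sigma)$ of $\chi$ at each signature $\sigma$.

Their principal test case is $\pi=\Z^n$, where $\chi=2-2n+b^++b^-$.
Write
\[
N:=\binom n2 .
\]
They proved that, for $n\neq3,5$, the least value of $b^++b^-$ is whichever of $N$ and $N+1$ is even \cite{KL1}, and they found the whole geography for small $n$ \cite{KL2}.
For large $n$, as far as we know, both $b^+$ and $b^-$ have order $n^2$ in all previous examples, so the upper bounds on $p(\Z^n)$ were quadratic.
We compute $q_{\Z^n}(\sigma)$ exactly for $|\sigma|\leqslant N-O(n)$, and we show that $p(\Z^n)=2n-O(\log n)$.

The method comes from Khan \cite{Khan}, who built on Hambleton--Kreck \cite{HK}; see also Crowley--Sixt \cite{CS}.
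A virtually abelian group ring of rank $n$ is finite over a commutative noetherian ring of dimension $n+1$.
So Bass's transitivity theorem and Freedman's disc theorem cancel copies of $S^2\x S^2$, provided about $n$ copies are kept.
That is a uniqueness result, and it presupposes the summands.
To \emph{find} summands, we apply the same transitivity theorem over localizations and completions of the group ring, and then patch.
The cost remains linear in $n$, while the second Betti number is quadratic.

We say that a pair $(b^+,b^-)$ is \textbf{realized in rank $n$} if it belongs to a 4-manifold with fundamental group $\Z^n$.
By connected sum with $\CP^2$ or $\ol{\CP}{}^2$, either entry of a realized pair can be increased.

\section{On the topological geography of 4-manifolds}

The main result (\ref{Thm_main}) rests on a destabilization theorem (\ref{Thm_destab}).
This reduces the geography to the arithmetic of alternating 4-forms (\ref{Thm_real}), which turns out to be flexible (\ref{Prop_forms}).

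\subsection{Statement of results}

\begin{thm}\label{Thm_main}
There is a constant $C$ such that the following hold for all $n\geqslant6$.
\begin{enumerate}
\item Suppose $b^\pm\geqslant Cn$. Then $(b^+,b^-)$ is realized in rank $n$ if and only if
\[
b^++b^->N,\qquad\text{or}\qquad b^++b^-=N\ \text{ and }\ b^+\equiv b^-\ \mathrm{mod}\ 8.
\]
\item If $b^\pm\geqslant 2n+21$ and $b^++b^-\geqslant N+52$, then $(b^+,b^-)$ is realized in rank $n$.
\end{enumerate}
\end{thm}

Part (2) is nearly sharp: every realized pair has $b^++b^-\geqslant N$ and, by Section~\ref{Sec_least}, $b^\pm\geqslant2n-O(\log n)$.
In the notation of Kirk--Livingston, the theorem reads as follows.

\begin{cor}
Let $n\geqslant6$. If $|\sigma|\leqslant N-2Cn$, then
\[
q_{\Z^n}(\sigma)=N-2n+2+\begin{cases}
0&\text{if $N$ is even and $\sigma\equiv0$ mod $8$,}\\
1&\text{if $\sigma\not\equiv N$ mod $2$,}\\
2&\text{otherwise.}
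\end{cases}
\]
Moreover $q_{\Z^n}(\sigma)=\max(N,|\sigma|)+O(n)$, uniformly in $\sigma\in\Z$.\qed
\end{cor}

The answer depends on the category.

\begin{cor}
For all large $n\equiv0,1$ mod $4$, some 4-manifold with fundamental group $\Z^n$ shares its triple $(\pi_1,\chi,\sigma)$ with no smooth 4-manifold.
\end{cor}

\begin{proof}
Here $N$ is even, so we can realize $b_2=N$ and $\sigma=8$.
Every 4-manifold with these invariants has an even form, by Lemma~\ref{Lem_Hopf}.
It is spin because $H_1$ is torsion-free, so Rochlin's theorem forbids a smooth structure.
\end{proof}

A \textbf{lattice} is a finitely generated free-abelian group with an integral symmetric bilinear form, possibly degenerate.
Its positive and negative \textbf{indices} are written $b^\pm$.
A sublattice is \textbf{primitive} if it is a direct summand as a group.
We write $H$ for the hyperbolic plane over any ring.

The next theorem detects $S^2\x S^2$ summands in ordinary homology.
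For $n=1$ it is essentially due to Hambleton--Teichner \cite{HT}.

\begin{thm}\label{Thm_destab}
Let $X$ be a 4-manifold with $\pi_1(X)=\Z^n$, $n\geqslant1$.
Suppose the image of $\pi_2(X)\to H_2(X;\Z)$ contains a sublattice $H^k$, and
\[
b^\pm(X)\geqslant k+2n+1.
\]
Then $X$ is homeomorphic to $Y\#k(S^2\x S^2)$, where the intersection form of $Y$ is the orthogonal complement of that sublattice.
\end{thm}

A \textbf{4-form} is an alternating 4-linear form $c$ on $\Z^n$, integer-valued unless called real.
It defines a lattice of rank $N$:
\[
L(c):=\ext\Z^n,\qquad \alpha\cdot\alpha':=c(\alpha\wedge\alpha').
\]
Decomposable vectors have square zero, so $L(c)$ is even.

\begin{thm}\label{Thm_real}
Let $\G$ be a unimodular lattice with $b^\pm(\G)\geqslant2n+1$.
Then $\G$ is the intersection form of a 4-manifold with fundamental group $\Z^n$ if and only if some $L(c)$ embeds primitively in $\G$.
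\end{thm}

The \textbf{defect} of a lattice $L$ is the largest nullity of the forms $L/\ell L$, over all primes $\ell$.
A primitive sublattice of corank one in a unimodular lattice has defect at most one.

\begin{prop}\label{Prop_forms}
There is an integer $C_1\geqslant3$ such that, for all $n\geqslant6$, every even lattice of rank $N$ with defect at most one and both indices at least $C_1n$ is isometric to some $L(c)$.
\end{prop}

\subsection{Definitions and lemmas}

If $\pi_1(X)=\Z^n$, the fourfold cup product on $H^1(X)=\Z^n$ is a 4-form $c_X$.
The following observation also underlies \cite{KL1,KL2}.

\begin{lem}\label{Lem_Hopf}
The cup product embeds $L(c_X)$ primitively in the lattice $H^2(X)$.
Its orthogonal complement is Poincar\'e dual to the image of $\pi_2(X)$.
\end{lem}

\begin{proof}
The group $H_2(X)\cong H^2(X)$ is torsion-free because $H_1(X)$ is.
Now dualize Hopf's exact sequence $\pi_2(X)\to H_2(X)\to H_2(\Z^n)\to0$.
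\end{proof}

Put $\La:=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$, with involution $\ol{t}_j=t_j^{-1}$.
Since $\Z^n$ is a good group without torsion, the connected-sum theorem of Freedman--Quinn specializes as follows.

\begin{thm}[{\cite[5.1A, 10.3]{FQ}}]\label{Thm_FQ}
Let $\pi_1(X)=\Z^n$.
Suppose $2k$ classes in $\pi_2(X)$ have the Gram matrix of $H^k$ under the $\La$-valued intersection form.
Then they are the standard classes of the last $k$ summands in a decomposition $X\approx Y\#k(S^2\x S^2)$.
\end{thm}

To avoid non-projective modules, we allow degenerate forms on free ones.

\begin{defn}
Let $R$ be a commutative ring with involution, and let $\psi$ be an $r\x r$ matrix over $R$.
Its \textbf{quadratic module} $Q$ is the module $R^r$ of row vectors, with
\[
\lambda(x,y):=x(\psi+\psi^*)y^*,\qquad \mu(x):=[x\psi x^*]\in R/\{a-\ol a\}.
\]
We write $Q_{R'}$ for its extension along a map $R\to R'$ of rings with involution.
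A \textbf{$k$-frame} in $Q$ is a list of $2k$ vectors on which $\mu$ vanishes and whose Gram matrix is that of $H^k$.
If $\mu(u)=0$, $\lambda(u,v)=0$ and $\mu(v)=[a]$, there is an isometry, the \textbf{transvection}
\[
\tau_{u,a,v}(x):=x+\lambda(x,v)u-\lambda(x,u)v-\lambda(x,u)au.
\]
\end{defn}

A \textbf{trace} is an element $a+\ol a$.
If $1$ is a trace, then $\lambda$ determines $\mu$.
An $h$-frame gives a splitting $Q=V\perp(P\oplus P^*)$, where $P$ and $P^*$ are dual, totally isotropic, and free of rank $h$.

Here is the algebraic tool of \cite{Khan}.

\begin{thm}[{\cite[IV:3.4, 3.5]{Bass}}]\label{Thm_Bass}
Let $R_0\subseteq R$ be the subring generated by all $a\ol a$.
Suppose $R_0$ is noetherian of dimension at most $d$, and $R$ is a finitely generated $R_0$-module.
Let $Q=V\perp(P\oplus P^*)$ come from an $h$-frame, with $h\geqslant k+d+1$.
Then the following isometries generate a group that is transitive on the $k$-frames of $Q$:
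\begin{enumerate}
\item elementary matrices on $P$, acting contragrediently on $P^*$ and trivially on $V$;
\item the $\tau_{u,a,v}$ with $u\in P$, $v\in V\oplus P$, and those with $u\in P^*$, $v\in V\oplus P^*$.
\end{enumerate}
\end{thm}

Bass treats $k=1$; his generators are listed in \cite[\S2.4]{Khan}.
The general case follows by moving one hyperbolic pair at a time.
In this range, his group $E(P)$ is generated by elementary matrices, by injective stability for $K_1$ \cite{Vas}.

We also need Hensel's lemma for quadratic forms; compare Wall \cite{Wall}.

\begin{lem}\label{Lem_Hensel}
Suppose $R$ is complete with respect to an ideal $J=\ol J$.
Then every $k$-frame in $Q_{R/J}$ lifts to one in $Q$.
\end{lem}

\begin{proof}
Put $\eta=\left(\begin{smallmatrix}0&1_k\\0&0\end{smallmatrix}\right)$.
The rows of a matrix $B$ form a frame exactly when $B\psi B^*=\eta+\theta-\theta^*$ for some $\theta$.
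Suppose this holds up to an added error $\varepsilon$ with entries in $J^i$.
Replace $B$ by $(1-\varepsilon(\eta+\eta^*)^{-1})B$.
After changing $\theta$ by a matrix over $J^i$, the new error has entries in $J^{2i}$.
Iterate and pass to the limit.
\end{proof}

Finally, a lattice of bounded defect is unimodular apart from a bounded piece.

\begin{lem}\label{Lem_lattice}
\begin{enumerate}
\item An even lattice of rank at most $k$ embeds primitively in $H^k$.
\item An even lattice with defect at most $8$ and both indices positive has the form $U\perp L'$, with $U$ even unimodular and $L'$ of rank at most $24$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write the Gram matrix as $\psi+\psi^*$ and use the graph of $\psi$.

For (2), split off the radical, which has rank at most $8$.
The discriminant group of the rest needs at most $8$ generators.
By Nikulin \cite[1.13.5]{Nik}, such an indefinite lattice splits off $H$ if its rank is at least $11$.
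It splits off $\pm E_8$ if its rank is at least $17$ and $b^\pm\geqslant8$ for the same sign.
Remove copies of $\pm E_8$ to lower $|\sigma|$, until $|\sigma|\leqslant8$ or the rank is at most $16$.
Then remove copies of $H$ while possible.
What remains has rank at most $16$.
\end{proof}

\subsection{Proofs of the main theorems}

We filter the spectrum of $\La$ by the number of coordinates different from $1$, and extend a frame over one stratum at a time.
This kind of patching is familiar from Plumstead \cite{Plu} for modules, from Ojanguren \cite{Oja} for quadratic spaces, and from strong approximation.

\begin{proof}[Proof of Theorem \ref{Thm_destab}]
Let $K\subseteq\pi_2(X)$ be the kernel of $w_2$.
It is finitely generated, since $\La$ is noetherian.
The equivariant square of an element of $K$ is self-conjugate with even constant term, so it is a trace.
Hence the Gram matrix of a finite generating set has the form $\psi+\psi^*$.
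This gives a quadratic module $Q$ over $\La$ and a surjection $Q\to K$ preserving the hermitian forms.
The given sublattice lifts to a $k$-frame in $Q_\Z$, where $\La\to\Z$ is the augmentation.
By Theorem~\ref{Thm_FQ}, it suffices to lift this frame to $Q$.

Let $e_1,\dots,e_n$ be the elementary symmetric polynomials in the elements
\[
g_j:=(1-t_j)+(1-\ol t_j)=-t_j^{-1}(t_j-1)^2 .
\]
Each $g_j$ is a trace, hence so is each $e_m$.
Define
\[
\La_m:=\La/(e_{m+1},\dots,e_n),\qquad 0\leqslant m\leqslant n.
\]
Since $\La$ is free over $\Z[g_1,\dots,g_n]$, it is free over $\Z[e_1,\dots,e_n]$.
So $e_m$ is a nonzerodivisor in $\La_m$ for $m\geqslant1$, and $\La_m/(e_m)=\La_{m-1}$.
In $\La_0$ every $t_j-1$ is nilpotent, so our frame lifts to $Q_{\La_0}$ by Lemma~\ref{Lem_Hensel}.

For nonempty $S\subseteq\{1,\dots,n\}$, consider the $\La$-algebra
\[
A_S:=\Z[\,t_j^{\pm1},(t_j-1)^{-1}: j\in S\,],\qquad t_j\mapsto1\ \text{ for } j\notin S.
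\]
Put $h:=\frac12(\chi(X)-|\sigma(X)|)=\min b^\pm(X)-n+1$.
By hypothesis, $h\geqslant k+n+2$.

\begin{lem}\label{Lem_strata}
For any 4-manifold $X$ with fundamental group $\Z^n$, and $h$ so defined, there are $a\geqslant0$ and an isometry over $A_S$:
\[
(\pi_2(X)\otimes_\La A_S)\perp H^a\;\cong\;\langle\pm1\rangle^{|\sigma(X)|}\perp H^{h+a}.
\]
\end{lem}

The ring $A_S$ is noetherian of dimension at most $n+1$, it is finite over its ring of self-conjugate elements, and $1$ is a trace in it.
\emph{Any ring with these three properties satisfies the hypotheses of Theorem~\ref{Thm_Bass} with $d=n+1$.}
Indeed, every self-conjugate element is then a trace, and $x+\ol x=(1+x)(1+\ol x)-1-x\ol x$ lies in $R_0$.
So $R_0$ is the ring of self-conjugate elements.
It is noetherian by Eakin's theorem, and it has the dimension of $R$ by integrality.

Therefore we can cancel $H^a$ in Lemma~\ref{Lem_strata}.
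Since $\pi_2(X)/K$ is killed by every $t_j-1$, the map $Q_{A_S}\to\pi_2(X)\otimes A_S$ is onto.
Hence $Q_{A_S}$ contains an $h$-frame.

Let $m\geqslant1$.
At each prime of $\La_m[1/e_m]$, exactly $m$ of the $g_j$ are nonzero.
So the ideals $(t_j-1:j\notin S)$ with $|S|=m$ are pairwise comaximal in this ring, and every prime contains one of them.
Thus
\[
\La_m[1/e_m]\longrightarrow\prod_{|S|=m}A_S
\]
is onto with nilpotent kernel.
By Lemma~\ref{Lem_Hensel}, there is an $h$-frame over $\La_m[1/e_m]$.

\begin{lem}\label{Lem_patch}
If $Q$ has an $h$-frame over $\La_m[1/e_m]$ with $h\geqslant k+n+2$, then every $k$-frame over $\La_{m-1}$ lifts to $\La_m$.
\end{lem}

By induction on $m$, our frame lifts to $\La_n=\La$.
\end{proof}

Next we build a manifold whose form is $\G\perp H^k$, and remove the second summand.

\begin{proof}[Proof of Theorem \ref{Thm_real}]
Necessity is Lemma~\ref{Lem_Hopf}.
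Conversely, let $L=L(c)\subseteq\G$ be primitive, and let $\kappa\in\G/2\G$ be the characteristic class.
Put $w:=\kappa$ if $\kappa\in L/2L$, and $w:=0$ otherwise.
Since $L$ is even, both $\kappa$ and $w$ pair to zero with $L$ modulo $2$.

\begin{lem}\label{Lem_bordism}
If $w$ lies in the radical of $L(c)/2L(c)$, then there is a smooth 4-manifold $X_0$ with $\pi_1(X_0)=\Z^n$, $c_{X_0}=c$ and $w_2(X_0)=w$.
\end{lem}

The lattice $\G_0:=H^2(X_0)$ contains $L$ primitively and has characteristic class $w$.
Choose a homomorphism $\varphi:\G\to\G_0$ such that
\[
\varphi|_L=\mathrm{id},\qquad \varphi(\gamma)\cdot x=\gamma\cdot x\ \text{ for } x\in L,\qquad \varphi(\kappa)=w\ \mathrm{mod}\ 2.
\]
The first two conditions can be met because $\G/L$ is free and $\G_0\to L^*$ is onto.
The third is automatic if $\kappa\in L/2L$.
Otherwise $\varphi(\kappa)$ lies in $L^\perp/2L^\perp$, where $L^\perp\subseteq\G_0$, and we correct $\varphi$ by a homomorphism $\G/L\to L^\perp$.

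The diagonal copy $\Delta$ of $L$ in $\G\perp-\G_0$ is primitive and totally isotropic.
So $E:=\Delta^\perp/\Delta$ is unimodular, of signature $\sigma(\G)-\sigma(\G_0)$.
Consider the isometric embedding
\[
s:\G\longrightarrow E\perp\G_0;\qquad \gamma\longmapsto([\gamma,\varphi(\gamma)],\varphi(\gamma)).
\]
It restricts to the inclusion $L\subseteq\G_0$, and $s(\kappa)$ is characteristic.
Hence $s(\G)^\perp$ is even and unimodular of signature zero.
It is therefore some $H^k$, and it is orthogonal to $L$.

Let $X$ be the connected sum of $X_0$ with a simply connected 4-manifold whose form is $E$ \cite[10.1]{FQ}.
By Lemma~\ref{Lem_Hopf}, this $H^k$ is dual to spherical classes.
Since $b^\pm(X)=b^\pm(\G)+k$, Theorem~\ref{Thm_destab} supplies the required manifold.
\end{proof}

It remains to supply 4-forms.

\begin{proof}[Proof of Theorem \ref{Thm_main}]
We begin with (2), for which an approximate solution suffices.

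\begin{lem}\label{Lem_approx}
Let $n\geqslant6$, and let $a^\pm\geqslant2n-7$ be integers with $a^++a^-=N-4$.
Then there is a 4-form $c$ such that $L(c)$ has defect at most $7$ and $a^\pm\leqslant b^\pm(L(c))\leqslant a^\pm+4$.
\end{lem}

Note that $N-4\geqslant2(2n-7)$.
So, under the hypotheses of (2), we can choose such $a^\pm$ with $a^\pm\leqslant b^\pm-28$.
By Lemma~\ref{Lem_lattice}, $L(c)=U\perp L'$ embeds primitively in $U\perp H^{24}$, whose indices are at most $b^\pm$.
Add copies of $\langle\pm1\rangle$ to reach $(b^+,b^-)$, and apply Theorem~\ref{Thm_real}.

In (1), necessity follows from Lemma~\ref{Lem_Hopf}: we have $b_2\geqslant N$, and equality makes the intersection form even.
For sufficiency, put $C_2:=C_1+1$, and first suppose $b^\pm\geqslant C_2n$.
If $b^++b^-=N$ and $b^+\equiv b^-$ mod $8$, let $M=\G$ be the even unimodular lattice with these indices.
If $b^++b^-=N+1$, let
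\[
\G:=\langle1\rangle^{b^+}\perp\langle-1\rangle^{b^-},\qquad M:=(1,\dots,1)^\perp.
\]
In both cases $M$ is primitive and even of rank $N$, with defect at most one and indices at least $b^\pm-1$.
So $M\cong L(c)$ by Proposition~\ref{Prop_forms}, and Theorem~\ref{Thm_real} realizes the pair.

Finally, put $C:=C_2+26$, and suppose $b^\pm\geqslant Cn$ and $b^++b^->N+1$.
If $2C_2n\leqslant N+1$, then the pair is obtained by increasing the entries of one just realized.
Otherwise (2) applies.
\end{proof}

\subsection{Remaining lemmas and proofs}

Over $A_S$, the signature is the only bordism invariant that the intersection form retains.

\begin{proof}[Proof of Lemma \ref{Lem_strata}]
Choose $j\in S$, and put $\La':=\La[(t_j-1)^{-1}]$.
The homology and cohomology of $\Z^n$ vanish with coefficients in any $\La'$-module.
So those of $X$ vanish in degrees $0$ and $1$, and by duality in degrees $3$ and $4$.
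Thus $C_*(X;\La')$ is chain equivalent to the module $\pi_2(X)\otimes\La'$ placed in degree two, and this module is stably free of rank $\chi(X)$.
Consequently the form on $\pi_2(X)\otimes A_S$ is nonsingular, and it represents the symmetric signature of $X$ in $L^4(A_S)$.

The symmetric signature is a bordism invariant of the map from $X$ to the torus $T^S$ \cite{Ran}.
Oriented topological bordism satisfies $\Omega_4(T^S)=\Omega_4\oplus H_4(T^S)$.
So $X$ is bordant to the disjoint union of a simply connected 4-manifold of signature $\sigma(X)$ and some coordinate 4-tori of $T^S$, with signs.
These tori are $A_S$-acyclic, because all $t_j-1$ with $j\in S$ are units.
Hence our form has the same class as $\langle\pm1\rangle^{|\sigma(X)|}$.

Since $1$ is a trace, $L^4(A_S)=L_4(A_S)$ is the group of nonsingular quadratic forms on free modules, modulo hyperbolic ones \cite{Ran}.
So the two forms are isometric after adding hyperbolic planes, and comparing ranks gives the stated numbers.
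\end{proof}

The patching step approximates a product of Bass's generators.

\begin{proof}[Proof of Lemma \ref{Lem_patch}]
Write $R:=\La_m$ and $f:=e_m$, and let $\widehat R$ be the $f$-adic completion.
Then $A:=\widehat R[1/f]$ is a topological ring, with the $f^i\widehat R$ as basic neighborhoods of zero.
The image of $R[1/f]$ is dense in $A$.
Since $f$ is a nonzerodivisor, the preimage of $\widehat R$ in $R[1/f]$ is $R$.

The ring $A$ is noetherian of dimension at most $n+1$.
It is spanned over its self-conjugate elements by the squarefree monomials in the $t_j$.
Also $1$ is a trace in $A$, because $f$ is one.
So Theorem~\ref{Thm_Bass} applies to $A$ with $d=n+1$.

Lift the given frame to a frame $\widehat B$ over $\widehat R$, by Lemma~\ref{Lem_Hensel}.
The $h$-frame gives a splitting
\[
Q_{R[1/f]}=V\perp(P\oplus P^*).
\]
Let $B_0$ consist of its first $k$ hyperbolic pairs.
Over $A$, Theorem~\ref{Thm_Bass} gives $\widehat B=\tau_1\cdots\tau_l(B_0)$, where each $\tau_i$ is one of the listed generators for this splitting, or the inverse of one.

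These generators depend continuously on unconstrained parameters.
For an elementary matrix, the parameter is one entry.
For $\tau_{u,a,v}$, the parameters are the vectors $u,v$ in the specified summands and an element $b$ with $a=v\psi v^*+b-\ol b$.
The summands are defined over $R[1/f]$, so all parameters can be approximated from $R[1/f]$.
We obtain a $k$-frame $B$ over $R[1/f]$ that is congruent to $\widehat B$ modulo $f\widehat R$.
Then $B$ has entries in $R$, has the correct Gram matrix, and reduces to the given frame.

It remains to check that $\mu(x)$ vanishes over $R$ for each vector $x$ of $B$.
It vanishes over $R/(f)$, so $x\psi x^*=a-\ol a+fb$ for some $a,b\in R$.
From $\lambda(x,x)=0$ we get $\ol b=-b$.
Writing $f=u+\ol u$, we find $fb=ub-\ol{ub}$, as required.
\end{proof}

The initial manifold $X_0$ comes from twisted spin bordism.

\begin{proof}[Proof of Lemma \ref{Lem_bordism}]
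Regard $c$ as an element of $H_4(T^n;\Z)$ and $w$ as an element of $H^2(T^n;\F_2)$.
Choose a complex line bundle $\xi$ with $w_2(\xi)=w$.
It suffices to lift $c$ to the $\xi$-twisted spin bordism group of $T^n$, because surgeries on $0$- and $1$-spheres then make the reference map an isomorphism on $\pi_0$ and $\pi_1$.

If $w=0$, use coordinate 4-tori.
If $w\neq0$ is decomposable, choose coordinates in which it is the product of the first two basic classes.
By hypothesis, each coordinate 4-torus involving both of these coordinates has even coefficient in $c$.
Replace two copies of it by its double cover in the first coordinate.
Then $w$ pulls back to zero on every torus used.

Otherwise, multiplication by $w$ is injective from $H^1(T^n;\F_2)$ to $H^3(T^n;\F_2)$.
Consider the Atiyah--Hirzebruch spectral sequence, with $E^2_{i,j}=H_i(T^n;\Omega_j^{\mathrm{Spin}})$.
The differentials $d_2$ out of rows $0$ and $1$ are dual to $\mathrm{Sq}^2+w$, preceded in row $0$ by reduction modulo $2$ \cite{Tei}.
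On a torus, $\mathrm{Sq}^2=0$.
So the hypothesis says $d_2(c)=0$, and the injectivity says $E^3_{1,2}=0$.
Since $\Omega_3^{\mathrm{Spin}}=0$, the class $c$ survives.
\end{proof}

Nearly definite 4-forms arise by grading monomials by the sum of their subscripts, as in the classical construction of nonsingular bilinear maps from polynomial multiplication.

\begin{proof}[Proof of Lemma \ref{Lem_approx}]
First, we find a real 4-form with $b^\pm\geqslant a^\pm$.
Let $v_1,\dots,v_n$ be the standard basis, and give $v_i\wedge v_j$, for $i<j$, the \emph{level} $s=i+j$.
There are $2n-3$ levels.
Four contain one monomial, and the other $2n-7$ contain at least two.

For each level choose a real symmetric matrix $D_s$ with zero diagonal, indexed by the monomials of that level.
Every traceless symmetric matrix is orthogonally conjugate to one with zero diagonal.
So, in size at least two, $D_s$ can have any nondegenerate indefinite signature.
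Hence we may arrange that $\bigoplus D_s$ has indices $a^\pm$.

Distinct monomials of one level have disjoint subscripts, and four subscripts split in at most one way into two pairs of equal sum.
So, for $y>0$, there is a real 4-form $c_y$ with
\[
c_y(v_i\wedge v_j\wedge v_k\wedge v_l)=y^{2s^2}D_s(ij,kl)\quad\text{if } i<j,\ k<l,\ i+j=k+l=s,
\]
which vanishes on all other quadruples.
Rescale the monomials of level $s$ by $y^{-s^2}$.
The diagonal blocks of the Gram matrix become the $D_s$.
An entry between levels $s\neq s'$ becomes a constant multiple of
\[
y^{(s+s')^2/2-s^2-s'^2}=y^{-(s-s')^2/2}.
\]
So the Gram matrix tends to $\bigoplus D_s$ as $y\to\infty$.
Therefore the real 4-forms with $b^\pm\geqslant a^\pm$ make up a nonempty open cone $\mathcal C$.
On this cone, $b^\pm\leqslant N-a^\mp=a^\pm+4$.

Second, we bound the defect.
By \cite{KL1}, there is a 4-manifold with fundamental group $\Z^n$ and $b_2\leqslant N+1$.
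Its 4-form $c_*$ gives a lattice of defect at most one.
So some $(N-1)$-minor $\delta$ of the Gram matrix of $L(c)$ is a nonzero polynomial in the coordinates of $c$.
Each coordinate occurs in six entries, so $\delta$ has degree at most $6$ in each variable.

Let $Z$ be the variety of complex 4-forms whose Gram matrix has rank at most $N-8$.
Along $Z$, the minor $\delta$ vanishes to order at least $7$.
If $Z$ contained a hypersurface, then $\delta$ would be divisible by the seventh power of a nonconstant polynomial, which is impossible.
So $Z$ has codimension at least two.

Since $c_*\notin Z$, a general line through $c_*$ misses $Z$.
The integral points of $\mathcal C$ are Zariski dense, so we may take such a line $c_*+xc'$ with $c'\in\mathcal C$ integral.
On it, the $(N-7)$-minors are elements of $\Z[x]$ without a common complex root.
The ideal they generate therefore contains a positive integer $D$.
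Put $c:=c_*+xc'$, where $x$ is a multiple of $D$ so large that $c\in\mathcal C$.
Modulo a prime not dividing $D$, some $(N-7)$-minor is nonzero.
Modulo a prime dividing $D$, we have $c\equiv c_*$.
So $L(c)$ has defect at most $7$.
\end{proof}

Lastly, a bounded number of spare coordinates corrects the approximate solution to an exact one.
The use of block designs to assemble 4-forms is borrowed from Kirk--Livingston \cite{KL1,KL2}.

\begin{proof}[Proof of Proposition \ref{Prop_forms}]
Let $k$ be an absolute constant, to be specified in the last step.
Fix two projective spaces over $\F_3$, of consecutive dimensions, so large that a hyperplane in either contains at least $k$ lines.
Their cardinalities have opposite parity.
Use the one whose cardinality $m$ satisfies $m\equiv n$ mod $2$.
We take $C_1$ large in terms of the two cardinalities.
The hypothesis forces $N\geqslant2C_1n$, so $n$ is large too.

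\emph{Step 1: a family of 4-forms.}
Put $r:=\lfloor m/2\rfloor$.
Name the points $y_1,\dots,y_r,z_1,\dots,z_r$, with one further point $o$ if $m$ is odd, so that some hyperplane lies among the $y_i$.
Write $\Z^n=V'\oplus W$, where $W$ has the points as a basis.
Let $V_0:=V'\oplus\Z o$, or $V_0:=V'$ if $m$ is even.
Its rank is $n_0=n-2r$; put $N_0:=\binom{n_0}2$.
Let $\omega$ be a unimodular alternating form on $V'$, extended by zero on $W$.
Consider
\[
c:=c_0+c_W+\sum_i y_i^*\wedge z_i^*\wedge\omega+\sum_{i<j}y_i^*\wedge y_j^*\wedge\omega_{ij}.
\]
Here $c_0$ is any 4-form on $V_0$, and the $\omega_{ij}$ are any alternating 2-forms on $V_0$.
The form $c_W$ is the sum, over all lines, of the wedge of the four dual basis vectors of the line.

\emph{Step 2: computation of $L(c)$.}
As a group,
\[
L(c)=\ext V_0\oplus\ext W\oplus J'\oplus J,\qquad J':=\sum_i V'\wedge y_i,\quad J:=\sum_i V'\wedge z_i.
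\]
The summand $J$ is orthogonal to itself and to $\ext V_0\oplus\ext W$, and it pairs unimodularly with $J'$.
So $J\oplus J'$ is a sum of hyperbolic planes.
Its orthogonal complement is isometric to $J^\perp/J$, that is, to $\ext V_0\oplus\ext W$ with the restricted form.

On $\ext V_0$ only $c_0$ contributes, and on $\ext W$ only $c_W$ does.
Two points lie on exactly one line, so $\ext W$ is an orthogonal sum of copies of $H^3$, one for each line.
Write $\ext W=H^k\perp U'$, where $H^k$ is spanned by monomials from lines in the chosen hyperplane.
An element $\alpha\in\ext V_0$ pairs to $\omega(\alpha)$ with $y_i\wedge z_i$, to $\omega_{ij}(\alpha)$ with $y_i\wedge y_j$, and to zero with the other monomials of $\ext W$.

Set $\omega_{ij}=0$ unless $y_i\wedge y_j\in H^k$.
Then the orthogonal projection of $\alpha$ to $\ext W$ is $(\gamma(\alpha),\omega(\alpha)u)$.
Here $u\in U'$ is fixed, while $\gamma:\ext V_0\to H^k$ is an \emph{arbitrary} homomorphism, determined by the remaining $\omega_{ij}$.
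Splitting off $\ext W$, we obtain
\begin{equation}\label{eqn_perturb}
L(c)\cong(L_1-\gamma^*H^k)\perp H^{(N-N_0)/2},\qquad L_1:=L(c_0)-(u\cdot u)\,\omega\otimes\omega.
\end{equation}
The minus signs denote subtraction of forms on the group $\ext V_0$.

\emph{Step 3: choice of $c_0$ and $\gamma$.}
Let $M$ be the given lattice.
We have $|\sigma(M)|\leqslant N-2C_1n$ and $N-N_0\leqslant mn$.
So Lemma~\ref{Lem_approx}, in rank $n_0$, provides $c_0$ with $|\sigma(L(c_0))-\sigma(M)|\leqslant5$.
Then $L_1$ is even, has defect at most $8$ and indices at least $2n_0-8$, and satisfies $|\sigma(L_1)-\sigma(M)|\leqslant7$.
Lemma~\ref{Lem_lattice}(2) and the classification of indefinite unimodular lattices give
\[
L_1=U_1\perp L',\qquad M=U_2\perp M'\perp H^{(N-N_0)/2},
\]
where $U_1,U_2$ are indefinite, even and unimodular, and $L',M'$ have rank at most $24$.

The ranks of $U_1$ and $U_2$ differ by at most $24$, and their signatures by at most $55$.
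Both are sums of copies of $H$ and of $\pm E_8$, so they share an orthogonal summand $U$ of bounded corank.
Thus
\[
L_1=U\perp L'',\qquad U_2\perp M'=U\perp M'',
\]
where $L''$ and $M''$ have equal rank, bounded independently of $m$ and $n$.
This bound is our $k$.

Identify $L''$ with $M''$ as groups.
The difference of their forms is even, so it is pulled back from $H^k$, by Lemma~\ref{Lem_lattice}(1).
Let $\gamma$ be this map on $L''$ and zero on $U$.
Then \eqref{eqn_perturb} reads $L(c)\cong M$.
\end{proof}

\section{Manifolds with the least value of $b^+$}\label{Sec_least}

The goal of this section is Kotschick's invariant $p(\Z^n)$, which is $2(1-n+b^+)$ for the least realized $b^+$.
Here $b^-$ is unconstrained, so a positivity argument can replace Bass's theorem.
Define
\[
\beta(n):=N-\max\{\,b^-(L(c)) : c \text{ a 4-form on }\Z^n\,\}.
\]
By openness and scaling, real 4-forms give the same number.

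\begin{thm}\label{Thm_least}
Let $n\geqslant6$.
Every pair realized in rank $n$ has $b^\pm\geqslant\beta(n)$.
Conversely, if $b\geqslant\beta(n)$ and $2b\geqslant3n-3$, then $(b,b^-)$ is realized for all large $b^-$.
\end{thm}

We regard a matrix over $\La$ as a function on the torus $T^n$ of unitary characters.
The next lemma is an integral form of the known fact that strictly positive trigonometric polynomials are sums of squares; see Dritschel \cite{Dri}.

\begin{lem}\label{Lem_squares}
Suppose a hermitian matrix $G$ over $\La$ is positive definite at each point of $T^n$.
Then $m^2G=1+BB^*$ for some integer $m$ and some rectangular matrix $B$ over $\La$.
\end{lem}

\begin{proof}
Choose a rational $\varepsilon>0$ such that $G-2\varepsilon$ is still positive definite.
Its positive square root is smooth, so it has an absolutely convergent Fourier series, with real coefficients.
Hence $G-2\varepsilon=B_1B_1^*+E$, where $B_1$ has rational Laurent entries and the sum $\|E\|$ of the absolute values of all coefficients of $E$ is less than $\varepsilon$.

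Write $E=\sum a_\nu F_\nu$, where $a_\nu\geqslant0$, $\sum a_\nu=\|E\|$, and each $F_\nu$ is a signed monomial times a matrix unit.
Since $E=E^*$,
\[
E+\|E\|=\sum_\nu\tfrac12a_\nu\bigl((1+F_\nu)(1+F_\nu)^*+(1-F_\nu F_\nu^*)\bigr).
\]
Each $1-F_\nu F_\nu^*$ is a projection.
So $G-\varepsilon$ is a nonnegative rational combination of hermitian squares of matrices over $\La$.
For sufficiently divisible $m$, the matrix $m^2(G-\varepsilon)+(m^2\varepsilon-1)$ is a sum of such squares.
Place their factors side by side to form $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_least}]
By Lemma~\ref{Lem_Hopf}, the spherical classes of $X$ have positive index
\[
b^+(X)-\bigl(N-b^-(L(c_X))\bigr).
\]
This is nonnegative, so $b^+(X)\geqslant\beta(n)$.
Reversing the orientation gives the bound on $b^-$.

For the converse, take $X$ from Lemma~\ref{Lem_bordism}, with $w=0$ and with $c$ attaining $\beta(n)$.
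Add copies of $\CP^2$ until $k:=b^+(X)-b$ is positive.
Let $G$ be the Gram matrix of $r$ generators of $\pi_2(X)$.
By the formula above, $G(1)$ has positive index at least $k$.
For $z\neq1$, specialize Lemma~\ref{Lem_strata} with $S=\{i:z_i\neq1\}$.
It shows that $G(z)$ has rank $\chi(X)$ and positive index $k+j$, where $j:=b-n+1$.

We seek a continuous function $B$ from $T^n$ to the complex $k\x r$ matrices with
\[
B(z)G(z)B(z)^*>0,\qquad B(\ol z)=\ol{B(z)}.
\]
On a small conjugation-invariant ball about $1$, a constant real matrix works.
At each other point of $\{\pm1\}^n$, the matrix $G(z)$ is real, and we choose a real value.
Over $T^n\setminus\{1\}$, the solutions of the inequality form a fibre bundle.
Its fibre has the homotopy type of the Stiefel manifold of $k$ independent vectors in $\C^{k+j}$, which is $2j$-connected.
By hypothesis, $n\leqslant2j+1$.
In an equivariant cell structure, conjugation permutes the remaining cells freely, so $B$ extends over them.

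Approximate $B$ uniformly by Laurent polynomials with rational coefficients, and clear denominators.
We obtain $k$ classes in $\pi_2(X)$ whose Gram matrix is everywhere positive definite.
Now take the connected sum with many copies of $\ol{\CP}{}^2$.
By Lemma~\ref{Lem_squares}, after multiplying our classes by $m$ and adding $\La$-combinations of exceptional classes, we get orthonormal classes $u_1,\dots,u_k$.

Let $\epsilon_i,\epsilon_i'$ be $2k$ further exceptional classes.
Then the pairs $(u_i+\epsilon_i,\,u_i+\epsilon_i')$ have the Gram matrix of $H^k$.
Theorem~\ref{Thm_FQ} removes them and leaves a 4-manifold with $b^+=b$.
\end{proof}

The number $\beta(n)$ is bounded below by the immersion problem for real projective spaces.

\begin{prop}\label{Prop_beta}
For $n\geqslant6$, we have $2^{\lceil\log_2n\rceil}-1\leqslant\beta(n)\leqslant2n-3$.
Furthermore, $\beta(n)=2n-O(\log n)$.
\end{prop}

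\begin{proof}
The upper bound is Lemma~\ref{Lem_approx} with $a^+=2n-7$.

Let $W\subseteq L(c)\otimes\R$ be negative definite of codimension $\beta=\beta(n)$.
It contains no nonzero decomposable vector.
So the bilinear map
\[
\R^n\x\R^n\longrightarrow\R\oplus(\ext\R^n/W)\cong\R^{\beta+1};\qquad (x,y)\longmapsto(\langle x,y\rangle,\,x\wedge y)
\]
vanishes only if $x=0$ or $y=0$.
The Hopf--Stiefel condition \cite{Hopf} says that $(x+y)^{\beta+1}=0$ in $\F_2[x,y]/(x^n,y^n)$.
This means $\beta+1\geqslant2^{\lceil\log_2n\rceil}$.

The bilinear map also embeds the sum of $n$ canonical line bundles over $\RP^{n-1}$, which is the stable tangent bundle, in a trivial bundle of rank $\beta+1$.
So, by Hirsch's theorem, $\RP^{n-1}$ immerses in $\R^{\beta+1}$.
Davis \cite{Davis} proved that $\RP^{2(i+\alpha(i)-1)}$ does not immerse in $\R^{4i-2\alpha(i)}$, where $\alpha(i)$ is the number of ones in the binary expansion of $i$.
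Taking $i=\lfloor(n-1)/2\rfloor-\lceil\log_2n\rceil$ for large $n$ gives $\beta\geqslant2n-O(\log n)$.
\end{proof}

In particular, $2\beta(n)\geqslant3n-3$ for all large $n$, and also whenever $n-1$ is a power of two.

\begin{cor}
For $n\geqslant6$ we have $p(\Z^n)\leqslant2n-4$, with equality if $n-1$ is a power of two.
For all large $n$,
\[
p(\Z^n)=2(\beta(n)-n+1)=2n-O(\log n).
\]
\end{cor}

\begin{proof}
Combine Theorem~\ref{Thm_least} with Proposition~\ref{Prop_beta}.
\end{proof}

\begin{rem}
We record what is left open.
For each large $n$, Theorems~\ref{Thm_main} and \ref{Thm_least} decide all but finitely many pairs in terms of $\beta(n)$.
The undecided pairs satisfy $\beta(n)\leqslant\min b^\pm<Cn$, and in addition $\min b^\pm<2n+21$ or $b^++b^-<N+52$.
We have no closed formula for $\beta(n)$ in general.
Our constructions use Freedman's theorem, and we do not know whether the smooth version of $p(\Z^n)$ also grows linearly.
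\end{rem}

\end{document}
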